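\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H^m}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\av}[1]{\mathbf E[#1]}
\newcommand{\avx}[1]{\mathbf E_x[#1]}
\newcommand{\eop}{\begin{flushright}///\end{flushright}}

\begin{document}

\begin{center}
{\LARGE\bf Round spheres minimize tangent-point energies\\[1mm] in arbitrary codimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:}
Circles minimize the tangent-point energies among closed curves of given length, and Dohmen and von der Mosel recently obtained the corresponding result for closed hypersurfaces. In this article we treat all remaining dimensions and codimensions. Among closed $m$-dimensional submanifolds of $\R^n$ of given area, the round sphere is the unique minimizer of $\TP_q$ for $q\ge m$, and the infimum is zero for $q<m$. The same holds for a strip of two-parameter energies. For $q>m$ we also show that the energy deficit controls the squared $L^2$-distance of points and tangent planes to a round sphere, which is the optimal rate. The proofs rest on a monotonicity formula that contains no curvature. For the quantitative estimate we select a base point as Lamm and Sch\"atzle do for nearly umbilical surfaces.
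\end{quote}

\section{Introduction}\label{intro}

By Fenchel's theorem and H\"older's inequality, the circle minimizes the $L^q$-norm of the curvature among closed curves of given length. Tangent-point energies are nonlocal analogues of such curvature integrals. Let $\Sigma\subseteq\R^n$ be a closed submanifold of dimension $m$, by which we always mean a non-empty, compact, embedded $C^1$-submanifold without boundary. It need not be connected or orientable. For $x\ne y$ in $\Sigma$, the circle through $y$ that is tangent to $\Sigma$ at $x$ and has the least curvature has curvature
\[
\kappa(x,y)=\frac{2\,|(y-x)^{\perp_x}|}{|y-x|^2},
\]
where $^{\perp_x}$ is the orthogonal projection onto the normal space at $x$. One puts
\[
\TP_q(\Sigma):=\int_\Sigma\int_\Sigma\kappa^q\,d\Hm d\Hm,\qquad
\TP^{(p,q)}(\Sigma):=2^q\int_\Sigma\int_\Sigma\frac{|(y-x)^{\perp_x}|^q}{|y-x|^p}\,d\Hm d\Hm,
\]
so that $\TP_q=\TP^{(2q,q)}$. For curves these energies go back to \cite{GM} and \cite{BR}. Strzelecki and von der Mosel studied $\TP_q$ in every dimension and codimension in \cite{SvM}, and showed that it is self-avoiding for $q>2m$.

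The minimizers are known in two cases. For curves, Blatt and Volkmann proved that the circle minimizes $\TP_q$, see \cite{V} Proposition 5.10 and Corollary 5.12, and D\"ohrer and Dohmen extended this to a wide range of $(p,q)$ in \cite{DD}. For hypersurfaces, round spheres were shown in \cite{KSvM} Theorem 1.5 to minimize the $L^q$-norm of $\sup_y\kappa(\cdot,y)$. Dohmen and von der Mosel then proved in \cite{DvM} that they uniquely minimize $\TP_q$ and $\TP^{(p,q)}$ for a large set of exponents.

These results leave open the range $2\le m\le n-2$. There a new phenomenon occurs: $\kappa$ can be constant on a submanifold that is not a sphere, such as the Veronese surface. In this article we settle the problem for $\TP_q$ in every codimension and for every $q$.

\begin{theorem}\label{thm-min}
Let $2\le m<n$, let $\Sigma\subseteq\R^n$ be a closed $m$-dimensional submanifold with $\Hm(\Sigma)=\Hm(S^m)$, and let
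\begin{equation}\label{range}
p\ge q+m,\qquad 2q-2\le p\le 2q .
\end{equation}
Then
\[
\TP^{(p,q)}(\Sigma)\ge\TP^{(p,q)}(S^m),
\]
with equality only if $\Sigma$ is a round $m$-sphere of radius $1$. In particular, without normalizing the area,
\[
\TP_q(\Sigma)\ge\Hm(S^m)^{q/m}\,\Hm(\Sigma)^{2-q/m}\qquad\mbox{for all }q\ge m,
\]
with equality exactly for round spheres.
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item For $q>0$ and $p<q+m$ the infimum is zero, so the condition $q\ge m$ for $\TP_q$ is optimal. Indeed, take ellipsoids in $\R^{m+1}$ with semi-axes $1,\dots,1,h$ and let $h\to0$. Their area tends to a positive limit, and $|(y-x)^{\perp_x}|\to0$ in measure. By convexity they have area at most $C\varrho^m$ in each ball of radius $\varrho$. Hence the pairs with $|y-x|\le\varrho$ contribute at most $C\varrho^{m+q-p}$, uniformly in $h$.
\item For $n=m+1$ the theorem overlaps with \cite{DvM}; its new content is the higher codimension. We make no claim about $\TP^{(p,q)}$ with $p\ge q+m$ outside the strip $2q-2\le p\le2q$.
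\end{enumerate}

Our second theorem is quantitative. We know of no earlier estimate of this kind, even for hypersurfaces. We identify planes with their orthogonal projections.

\begin{theorem}\label{thm-stab}
Let $2\le m<n$ and $q>m$. Let $\Sigma\subseteq\R^n$ be a closed $m$-dimensional submanifold with $\Hm(\Sigma)=\Hm(S^m)$ and
\[
\TP_q(\Sigma)\le(1+\delta^2)\,\TP_q(S^m).
\]
Then there is a round $m$-sphere $S\subseteq\R^n$ of radius $1$ such that
\[
\int_\Sigma\min\Big\{1,\ \inf_{z\in S}\big(|y-z|^2+|T_y\Sigma-T_zS|^2\big)\Big\}\,d\Hm(y)\le C\delta^2
\]
and
\[
\int_S\min\{1,\dist(z,\Sigma)^2\}\,d\Hm(z)\le C\delta^2,
\]
where $C=C(n,q)$.
\end{theorem}

\noindent{\bf Remark:}\\
The power of $\delta$ is optimal. On the ellipsoid $\langle Lx,x\rangle=1$ we have $\kappa=\langle Le,e\rangle/|Lx|$ with $e=(y-x)/|y-x|$. So the normalized energy is a smooth function of $L$, and it is minimal at the identity. Hence eccentricity of order $\delta$ in the semi-axes gives a deficit of order at most $\delta^2$. The truncation at $1$ cannot be dropped for $q<2m$, as one sees by adding a tiny sphere far away.

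\bigskip
The selection of a base point in the proof of Theorem \ref{thm-stab} comes from the work \cite{LS} of Lamm and Sch\"atzle, which extends the estimates of De Lellis and M\"uller \cite{DM} for nearly umbilical surfaces to arbitrary codimension. For a closed smooth embedded surface, the monotonicity formula of Simon \cite{Si} reads
\[
\int_\Sigma\Big|\frac14\vec H(y)+\frac{(y-x)^{\perp_y}}{|y-x|^2}\Big|^2d\mathcal H^2(y)=\frac1{16}\int_\Sigma|\vec H|^2d\mathcal H^2-\pi\qquad\mbox{for }x\in\Sigma .
\]
Lamm and Sch\"atzle integrate this in $x$ and exchange the roles of $x$ and $y$ by Fubini's theorem. They obtain one point at which a tangent sphere is close to the whole surface.

The second vector in the integrand has length $\kappa(y,x)/2$, which suggests the same procedure for tangent-point energies. However, these energies do not control $\vec H$. Like Simon's formula, our argument uses radial vector fields, but in a different way. We project them onto $T_x\Sigma$, regard them as maps, and compute their Jacobian in place of their divergence. A degree argument then takes over the role of the first variation. The simplest case of the resulting formula is
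\begin{equation}\label{model}
\omega_m\le\frac{\Hm(\Sigma\cap B_R(x))}{R^m}+\int_{\Sigma\cap B_R(x)}\frac{|(y-x)^{\perp_x}|\,|(y-x)^{\perp_y}|}{|y-x|^{m+2}}\,d\Hm(y),
\end{equation}
where $\omega_m$ is the volume of the unit ball in $\R^m$. Integrals of Jacobians of secant maps are classical, see \cite{P} and \cite{BP}. For curves, the unit secant is also the basic tool in \cite{DD}.

In \S\ref{mono} we prove a weighted version of (\ref{model}). In \S\ref{glob} we choose the weights, symmetrize by Fubini's theorem and obtain Theorem \ref{thm-min}. In \S\ref{round} we keep the non-negative remainders. They show that $\kappa$ is close to $1$, but the Veronese surface shows that this alone does not bound the codimension. A second choice of weights supplies the missing estimate, and we then select a good base point as in \cite{LS}. The appendix treats an ordinary differential equation that is needed only for $p<2q$.

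\section{A monotonicity formula without curvature}\label{mono}

Throughout, $2\le m<n$ and $\Sigma\subseteq\R^n$ is a closed $m$-dimensional submanifold. For $x\ne y$ in $\Sigma$ we put
\[
r:=|y-x|,\quad e:=\frac{y-x}{r},\quad a:=|e^{\perp_x}|,\quad a':=|e^{\perp_y}|,\quad b:=\sqrt{1-a^2},\quad b':=\sqrt{1-a'^2}.
\]
Thus $\kappa:=\kappa(x,y)=2a/r$ and $\kappa':=\kappa(y,x)=2a'/r$.

Let $\xi,\xi'$ be unit $m$-vectors of $T_x\Sigma,T_y\Sigma$. Then $|e\wedge\xi|=a$ and $|e\lrcorner\xi|=b$, and likewise for $\xi'$. We define $\theta\in[0,\pi/2]$ by
\[
|\langle e\wedge\xi,e\wedge\xi'\rangle|=aa'\cos\theta,
\]
with $\theta:=0$ if $aa'=0$. For $aa'>0$, the number $\cos\theta$ is the product of the cosines of the principal angles between the $(m+1)$-planes
\[
V:=T_x\Sigma+\R e,\qquad V':=T_y\Sigma+\R e .
\]
In particular $|V-V'|\le C\theta$.

For fixed $x$, let $w=w(y)$ be the orthogonal projection of $e$ onto $T_x\Sigma$, so that $|w|=b$. Let $D$ be the open unit ball of $T_x\Sigma$. For $v\in D$, let $M_x(v)$ be the number of $y\in\Sigma-\{x\}$ with $w(y)=v$.

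\begin{proposition}\label{prop-mono}
Let $x\in\Sigma$. Then $M_x\ge1$ on $D$, and for every Borel function $\varphi\ge0$
\begin{equation}\label{area}
\int_\Sigma\varphi(w)\,\frac{aa'\cos\theta}{r^m}\,d\Hm(y)=\int_D\varphi\,M_x\,dv .
\end{equation}
Further, let $f:[0,1]\to[0,\infty)$ and $\eta:[0,\infty)\to[0,\infty)$ be bounded and continuous, and put
\[
\gamma(r):=\frac m{r^m}\int_0^r\eta(\varrho)\varrho^{m-1}d\varrho,\qquad I(f):=\int_Df\big(\sqrt{1-|v|^2}\big)\,dv .
\]
Then
\begin{equation}\label{master}
\int_\Sigma\Big(\Big|\frac{f(a)}{r^m}-\gamma(r)\Big|\,aa'\cos\theta+\eta(r)\,bb'\Big)\,d\Hm(y)\ \ge\ I(f).
\end{equation}
On the unit sphere we have
\begin{equation}\label{master-sphere}
\int_{S^m}\Big(\Big(\frac{f(a)}{r^m}-\gamma(r)\Big)a^2+\eta(r)\,b^2\Big)\,d\Hm(y)=I(f).
\end{equation}
\end{proposition}
{\bf Proof:}\\
Let $\Omega$ be the volume form of $T_x\Sigma$ given by $\xi$. The derivative of $e$ in a direction $\tau'$ is $(\tau'-\langle\tau',e\rangle e)/r$. With oriented orthonormal bases $\tau_i$ of $T_x\Sigma$ and $\tau_j'$ of $T_y\Sigma$, we get
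\begin{equation}\label{jac}
w^*\Omega(\xi')=r^{-m}\det\big(\langle\tau_i,\tau_j'\rangle-\langle\tau_i,e\rangle\langle\tau_j',e\rangle\big)=r^{-m}\langle e\wedge\xi,e\wedge\xi'\rangle .
\end{equation}
So (\ref{area}) is the area formula.

For (\ref{master}) we may assume $I(f)>0$. We put
\[
G(b):=\frac m{b^m}\int_0^bf\big(\sqrt{1-\varrho^2}\big)\varrho^{m-1}d\varrho,\qquad
\Phi(y):=\big(G(b)-r^m\gamma(r)\big)_+^{1/m}\,w .
\]
The map $\Phi:\Sigma-\{x\}\to T_x\Sigma$ is continuous. Near $x$ we write $\Sigma$ as a $C^1$-graph over $T_x\Sigma$ and use polar coordinates. This compactifies $\Sigma-\{x\}$ to a manifold whose boundary is the sphere of directions at $x$. The map $\Phi$ extends continuously, and sends this boundary homeomorphically onto the sphere of radius $R:=G(1)^{1/m}$.

By homology modulo $2$, a compact manifold does not retract onto its non-empty boundary. Hence the image of $\Phi$ contains the open ball of radius $R$, whose volume is $I(f)$. For $f=1$ and $\eta=0$ we have $\Phi=w$, and so $M_x\ge1$.

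On the open set $\{\Phi\ne0\}$ the map $\Phi$ is of class $C^1$, and
\[
\Phi=\Psi^{1/m}\frac w{|w|}\qquad\mbox{with}\quad\Psi:=b^m\big(G(b)-r^m\gamma(r)\big).
\]
Let $\alpha$ be the pull-back under $w/|w|$ of the volume form of the unit sphere of $T_x\Sigma$. Polar coordinates give
\[
\Phi^*\Omega=\tfrac1m\,d\Psi\wedge\alpha=\big(f(a)-r^m\gamma\big)\,w^*\Omega-\eta\,r^{m-1}b^m\,dr\wedge\alpha
\]
and
\[
(rw)^*\Omega=r^m\,w^*\Omega+r^{m-1}b^m\,dr\wedge\alpha .
\]
Since $rw$ is the projection of $y-x$ onto $T_x\Sigma$,
\[
(rw)^*\Omega(\xi')=\langle\xi,\xi'\rangle=\langle e\wedge\xi,e\wedge\xi'\rangle+\langle e\lrcorner\xi,e\lrcorner\xi'\rangle .
\]
Together with (\ref{jac}) this yields
\[
\Phi^*\Omega(\xi')=\Big(\frac{f(a)}{r^m}-\gamma\Big)\langle e\wedge\xi,e\wedge\xi'\rangle-\eta\,\langle e\lrcorner\xi,e\lrcorner\xi'\rangle .
\]
The modulus of this is at most the integrand in (\ref{master}), and the area formula proves (\ref{master}).

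On $S^m$ we have $a=a'=r/2$, $\theta=0$ and $M_x=1$. So the term with $f$ in (\ref{master-sphere}) equals $I(f)$ by (\ref{area}). Let $\phi\in[0,\pi]$ be the spherical distance from $x$. Then $a=\sin(\phi/2)$, $b=\cos(\phi/2)$ and
\[
\frac d{d\phi}\big(r^m\gamma\,b^m\big)=m\,(\eta b^2-\gamma a^2)\sin^{m-1}\phi .
\]
As $r^m\gamma b^m$ vanishes at $\phi=0$ and $\phi=\pi$, the remaining terms integrate to zero.
\eop

\noindent{\bf Remark:}\\
We obtain (\ref{model}) by taking $f=1$ and letting $\eta$ approximate the function that equals $R^{-m}$ on $[0,R]$ and vanishes elsewhere.

\section{Global minimizers}\label{glob}

In this section we assume (\ref{range}) and put
\[
t:=2q-p\in[0,2],\qquad s:=p-q-m\ge0,\qquad A(a,r):=\Big(\frac{2a}r\Big)^qr^t=\frac{(2a)^q}{r^{m+s}} .
\]
Then $q=m+s+t\ge2$, and $A(a,r)$ is the integrand of $\TP^{(p,q)}$. We first choose the weights in (\ref{master}).

\begin{proposition}\label{prop-weights}
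There are $\lambda\ge0$ and functions $f,\eta$ as in Proposition \ref{prop-mono}, with $f$ non-decreasing, such that
\[
P(a,r):=a\,\max\Big\{\gamma(r),\ \frac{f(a)}{r^m}-\gamma(r)\Big\}
\]
satisfies
\begin{equation}\label{diag}
a\,P(a,r)+\eta(r)(1-a^2)\le A(a,r)+\lambda\qquad\mbox{for }0\le a\le1,\ r>0,
\end{equation}
and such that
\begin{equation}\label{touch}
\Big(\frac{f(a)}{r^m}-\gamma(r)\Big)a^2+\eta(r)(1-a^2)=A(a,r)+\lambda\qquad\mbox{for }r=2a>0 .
\end{equation}
If $s>0$, equality in (\ref{diag}) implies $a=0$ or $r=2a$. If $s=0$, then $\eta=0$, $\lambda=0$ and $f(a)=2^qa^{q-2}$.
\end{proposition}
{\bf Proof:}\\
By Proposition \ref{prop-ode} there are $\lambda\ge0$ and a non-increasing function $\eta\in C^0([0,2])\cap C^1((0,2))$ with $0\le\eta\le\lambda$ and
\begin{equation}\label{ode}
r\Big(1-\frac{r^2}4\Big)\eta'+m\Big(1-\frac{r^2}2\Big)\eta=m\lambda-s\,r^t,\qquad m\,\eta(2)=s\,2^t-m\lambda .
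\end{equation}
For $t=0$ or $s=0$ these are simply $\eta=0$ and $\lambda=s/m$. We put $\eta(r):=\eta(2)$ for $r\ge2$. Since $\gamma$ is an average of $\eta$, also $0\le\gamma\le\lambda$. Let
\[
F(a,r):=r^m\big(A(a,r)+\lambda+\gamma a^2-\eta(1-a^2)\big)\ge0 .
\]
For $r\ne2$ we compute $\partial_rF=r^{m-1}E$, where
\[
E(a,r)=-sA(a,r)+m\lambda+m\eta a^2-(m\eta+r\eta')(1-a^2).
\]

As $q\ge2$, the function $E$ is concave in the variable $a^2$. It is strictly concave if $s>0$, because then $q>2$. Further
\[
E(0,r)=m(\lambda-\eta)-r\eta'\ge0,
\]
and (\ref{ode}) gives
\[
E(r/2,r)=0\quad\mbox{for }r<2,\qquad E(1,r)=s\,2^t\big(1-(2/r)^{m+s}\big)\ge0\quad\mbox{for }r>2 .
\]
Hence $E\le0$ for $r<2a$ and $E\ge0$ for $r>2a$, and these inequalities are strict if $s>0$ and $a>0$. So for $a>0$ the function $F(a,\cdot)$ attains its minimum at $r=2a$, and only there if $s>0$.

We define
\[
f(a):=\frac{F(a,2a)}{a^2}=2^ma^{m-2}\big((2a)^t+\lambda+\gamma(2a)a^2-\eta(2a)(1-a^2)\big).
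\]
This is non-negative and extends continuously to $[0,1]$, as $m\ge2$. The identity (\ref{touch}) is the definition of $f$.

If the maximum in $P$ is its second entry and $a>0$, then (\ref{diag}) is the inequality $F(a,2a)\le F(a,r)$. If it is the first entry, or if $a=0$, the left-hand side of (\ref{diag}) is at most $\lambda$, while $A>0$ for $a>0$. This proves (\ref{diag}) and the statement on equality.

It remains to see that $f$ is non-decreasing. At $r=2a<2$ we have $\partial_rF=0$ and $A=r^t$, hence
\[
a^3f'(a)=a\,\partial_aF-2F=r^m\big((q-2)r^t-2(\lambda-\eta)\big).
\]
By (\ref{ode}), together with $\eta'\le0$ and $\eta\ge0$, we have $m(\lambda-\eta)\le s\,r^t$. Since $m\ge2$ and $s\le q-2$, it follows that $f'\ge0$.
\eop

The next proposition treats the case of equality.

\begin{proposition}\label{prop-rigid}
Assume that $a=a'$ and $\theta=0$ for all pairs $x\ne y$ in $\Sigma$. Assume also that for almost every $x$ we have $M_x=1$ almost everywhere in $D$. Then $\Sigma$ is a round sphere.
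\end{proposition}
{\bf Proof:}\\
We fix $x$ with $M_x=1$ almost everywhere, and consider the non-empty open subset $U:=\Sigma-(x+T_x\Sigma)$ of $\Sigma$. The map $w:U\to D$ is proper, since $a\to0$ as $y$ approaches $\Sigma-U$. It is a local diffeomorphism by (\ref{jac}). Hence every component of $U$ covers $D$, and so $U$ is connected.

For $y\in U$ we have $T_y\Sigma\subseteq V'=V$. Therefore the unit vector in the direction of $(y-x)^{\perp_x}$ has zero derivative on $U$, and it equals a constant $\nu_x$. Thus $\Sigma$ lies in the affine $(m+1)$-plane $x+T_x\Sigma+\R\nu_x$, and
\[
\langle\nu_x,y-x\rangle=ra\qquad\mbox{for all }y\in\Sigma-\{x\}.
\]
This plane is the affine hull of $\Sigma$. So we may assume that $\Sigma$ spans $\R^{m+1}$ and has its center of mass at the origin. From $a=a'$ we get, for almost all $x$ and $y$,
\[
\langle\nu_x,y\rangle-\langle\nu_x,x\rangle=\langle\nu_y,x\rangle-\langle\nu_y,y\rangle .
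\]
We multiply by $y$ and integrate in $y$. The matrix $\int_\Sigma y\otimes y\,d\Hm$ is invertible, hence $\nu_x=Lx+\ell$ for a fixed matrix $L$ and a fixed vector $\ell$. By continuity, $Lx+\ell$ is a unit normal at every point of $\Sigma$.

Every unit vector is, up to sign, a normal of $\Sigma$ at some point. Two affine hyperplanes do not cover the unit sphere, so $L$ is invertible. Then $\Sigma$ is contained in the ellipsoid $|Lx+\ell|=1$, and being a closed hypersurface it equals this ellipsoid. The normal of the ellipsoid at $x$ has the direction of $L^T(Lx+\ell)$. So every unit vector is an eigenvector of $L^T$. Hence $L$ is a multiple of the identity, and $\Sigma$ is a round sphere.
\eop

\noindent{\bf Proof of Theorem \ref{thm-min}:}\\
We may assume $\TP^{(p,q)}(\Sigma)<\infty$. We take $f,\eta,\lambda$ from Proposition \ref{prop-weights}. The integrand in (\ref{master}) is at most $P(a,r)a'+\eta bb'$. As $P$ is non-decreasing in $a$,
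\begin{equation}\label{rearr}
P(a,r)a'+P(a',r)a\le P(a,r)a+P(a',r)a',
\end{equation}
and clearly $2bb'\le b^2+b'^2$.

We integrate (\ref{master}) in $x$. Exchanging $x$ and $y$ exchanges $a$ and $a'$ and leaves $r$ unchanged. So Fubini's theorem, (\ref{rearr}) and (\ref{diag}) give
\[
\Hm(\Sigma)\,I(f)\le\int_\Sigma\int_\Sigma\big(aP(a,r)+\eta b^2\big)\,d\Hm d\Hm\le\TP^{(p,q)}(\Sigma)+\lambda\,\Hm(\Sigma)^2 .
\]
On the other hand, (\ref{master-sphere}) and (\ref{touch}) give
\[
\Hm(S^m)\,I(f)=\TP^{(p,q)}(S^m)+\lambda\,\Hm(S^m)^2 .
\]
As the two areas agree, the inequality follows.

Now suppose that equality holds, and let first $s=0$. Then $\eta=0$, and $P=2^qa^{q-1}r^{-m}$ is strictly increasing in $a$. Equality in (\ref{rearr}) gives $a=a'$ almost everywhere, and hence everywhere by continuity. Likewise $\theta=0$, since we dropped the factor $\cos\theta$ without loss. Equality in (\ref{master}) and formula (\ref{area}) show that $M_x=1$ almost everywhere, for almost every $x$. By Proposition \ref{prop-rigid}, $\Sigma$ is a round sphere, and its area fixes the radius.

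Next let $s>0$. Equality in (\ref{diag}) gives $\kappa\in\{0,1\}$ almost everywhere, and hence everywhere. For fixed $x$, the function $\kappa(x,\cdot)$ is then constant on each component of $\Sigma$ with $x$ removed, because $m\ge2$. It cannot be zero there, as no closed $m$-manifold lies in an $m$-plane. So $\kappa\equiv1$, and $\Sigma$ gives equality for $(p,q)=(2m,m)$. For this pair $s=0$, which is the case already treated.

The last statement of the theorem follows by scaling, as $\kappa\equiv1$ on $S^m$.
\eop

\section{Closeness to a round sphere}\label{round}

In this section $\Sigma$, $q$ and $\delta$ are as in Theorem \ref{thm-stab}. The constants $C$ and $c_0>0$, and those implied by $O(\cdot)$, depend only on $n$ and $q$. We may assume that $\delta$ is small, since the integrals in the theorem are bounded.

Let $\mu$ be the measure $\Hm$ on $\Sigma$, normalized to total mass one. The assumption then reads $\iint\kappa^q\,d\mu\,d\mu\le1+\delta^2$. We put
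\[
j:=\kappa^{m-1}\kappa'\cos\theta,\qquad d^2:=\frac{(m-1)\kappa^q+\kappa'^q+(q-m)}q-j,\qquad d\ge0 .
\]
By the weighted inequality between arithmetic and geometric means, the function
\[
\frac{(m-1)\kappa^q+\kappa'^q+(q-m)}q-\kappa^{m-1}\kappa'
\]
is non-negative and vanishes only at $\kappa=\kappa'=1$, where its Hessian is positive definite. At infinity it grows like $\kappa^q+\kappa'^q$. As $q>m\ge2$, we conclude
\begin{equation}\label{d-controls}
|\kappa-1|+|\kappa'-1|+\theta\le Cd,\qquad j\le C(1+d^2).
\end{equation}
We call a pair $(x,y)$ \emph{good} if $|\kappa-1|\le1/4$ and $|\kappa'-1|\le1/4$, and \emph{bad} otherwise. Good pairs satisfy $r=2a/\kappa<3$, and bad pairs satisfy $d\ge c_0$.

Let $\sigma$ be the measure on $D$ with density $2^m(1-|v|^2)^{(m-2)/2}/\Hm(S^m)$. Then (\ref{area}) becomes
\begin{equation}\label{transfer}
\int_\Sigma\varphi(w)\,j\,d\mu(y)=\int_D\varphi\,M_x\,d\sigma .
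\end{equation}
Applied to a unit sphere, this shows that $\sigma$ is the distribution of $w$ on that sphere. In particular $\sigma$ is a probability measure, and
\begin{equation}\label{moments}
\int_D2(1-|v|^2)\,d\sigma=1,\qquad\int_D\sqrt{1-|v|^2}\;v\,d\sigma=0 .
\end{equation}
The first identity says that $r^2/2$ has mean $1$ on $S^m$, and the second holds by symmetry. Since $M_x\ge1$, all three terms in
\[
\varepsilon_x^2:=\delta^2+\int_\Sigma d^2\,d\mu(y)+\Big(\int_\Sigma j\,d\mu(y)-1\Big)
\]
are non-negative.

\begin{proposition}\label{prop-remainder}
We have
\begin{equation}\label{eps}
\int_\Sigma\varepsilon_x^2\,d\mu(x)\le2\delta^2
\end{equation}
and
\begin{equation}\label{second}
\int_\Sigma\int_\Sigma2aa'\,d\mu\,d\mu\le1+C\delta^2 .
\end{equation}
\end{proposition}
{\bf Proof:}\\
By Fubini's theorem and the definition of $d$,
\[
\iint(d^2+j-1)\,d\mu\,d\mu=\frac mq\Big(\iint\kappa^q\,d\mu\,d\mu-1\Big)\le\delta^2,
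\]
which gives (\ref{eps}).

Next we use (\ref{master}) with $f(a)=2^ma^{m-2}$ and with the constant weight $\eta=\gamma=\tau:=\frac49(\frac34)^{m-2}$. Here $I(f)=\Hm(S^m)$.

For good pairs, $f(a)r^{-m}=4\kappa^{m-2}r^{-2}\ge\tau$. So the integrand in (\ref{master}) equals $j-\tau aa'\cos\theta+\tau bb'$. By $bb'\le1-aa'$ and (\ref{d-controls}), this is at most
\[
j+\tau(1-2aa')+Cd^2 .
\]
For bad pairs the integrand is at most $j+2\tau$, and the same bound holds because $d\ge c_0$. Hence
\[
1\le\int_\Sigma j\,d\mu(y)+\tau\int_\Sigma(1-2aa')\,d\mu(y)+C\int_\Sigma d^2\,d\mu(y),
\]
and so $\int_\Sigma(1-2aa')\,d\mu(y)\ge-C\varepsilon_x^2$. Integrating in $x$ gives (\ref{second}).
\eop

We now discard a set of small measure. By (\ref{eps}) there is $x_0\in\Sigma$ with $\varepsilon_{x_0}^2\le2\delta^2$. We put $K:=\Sigma\cap B_3(x_0)$. All pairs $(x_0,y)$ with $y\notin K$ are bad, so
\begin{equation}\label{K}
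\mu(\Sigma-K)\le C\delta^2,\qquad r\le6\quad\mbox{on }K\times K .
\end{equation}
We write $\avx{\cdot}$ for the mean over $y\in K$ with $x$ fixed, and $\av{\cdot}$ for the mean over all variables in $K$. After a translation, the center of mass of $K$ is the origin.

Let $\nu(x,y)$ be the unit vector in the direction of $(y-x)^{\perp_x}$, and let $\nu_x$ be the unit vector in the direction of $-x^{\perp_x}$. Where these vectors vanish, we make any measurable choice of a unit normal at $x$. The next proposition says that $\nu(x,y)$ hardly depends on $y$. This is the step that bounds the codimension.

\begin{proposition}\label{prop-normal}
We have
\begin{equation}\label{normal}
\av{r^2|\nu(x,y)-\nu_x|^2}\le C\delta^2,\qquad\av{|x+\nu_x|^2}\le C\delta^2 .
\end{equation}
\end{proposition}
{\pr}{\bf Proof:}\\
Let $x\in K$. Since $M_x\ge1$, we get from (\ref{transfer}), (\ref{d-controls}) and (\ref{K}) that
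\[
\Big|\avx{\varphi(w)j}-\int_D\varphi\,d\sigma\Big|\le C\varepsilon_x^2\sup|\varphi|
\]
for bounded $\varphi$. On $K\times K$ we also have $|r-2aj|\le C(d+d^2)$. Indeed, for good pairs we write $r-2aj=r(1-\kappa j)$, and for bad pairs we use $d\ge c_0$.

The normal part of $y-x$ has length $ra$, and the tangential part is $rw$. We put $h_x:=\avx{ra}$, and note that $\avx{rw}=-x^{\top}$, where $x^\top$ is the projection of $x$ onto $T_x\Sigma$. The choices $\varphi=2a^2$ and $\varphi=2aw$ together with (\ref{moments}) yield
\begin{equation}\label{first-order}
|h_x-1|+|x^\top|\le C\varepsilon_x .
\end{equation}
Here we dropped a term $C\varepsilon_x^2$, which is allowed as the left-hand side is bounded.

Next we use the identity
\[
ra+ra'-\frac{r^2}2=2aa'-\frac{r^2}2(\kappa-1)(\kappa'-1).
\]
We have $\av{ra}=\av{ra'}=\av{h_x}$ and $\av{r^2/2}=\av{|x|^2}$. Hence (\ref{second}), (\ref{d-controls}), (\ref{eps}) and (\ref{K}) give
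\[
\av{2h_x-1-|x|^2}\le C\delta^2 .
\]
By (\ref{first-order}) we have $h_x^2=2h_x-1+O(\varepsilon_x^2)$ and $|x|^2=|x^{\perp_x}|^2+O(\varepsilon_x^2)$. Therefore
\[
\av{h_x^2-|x^{\perp_x}|^2}\le C\delta^2 .
\]

Since $\avx{ra\,\nu(x,y)}=-x^{\perp_x}=|x^{\perp_x}|\,\nu_x$, we see that
\[
h_x-|x^{\perp_x}|=\tfrac12\,\avx{ra\,|\nu(x,y)-\nu_x|^2}\ge0 .
\]
If $h_x\ge1/2$, this difference is at most $2(h_x^2-|x^{\perp_x}|^2)$. Otherwise $\varepsilon_x\ge c_0$ by (\ref{first-order}), and it is at most $C\varepsilon_x^2$. Thus
\begin{equation}\label{defect}
\av{h_x-|x^{\perp_x}|}\le C\delta^2 .
\end{equation}
For good pairs $ra=\kappa r^2/2\ge3r^2/8$, and bad pairs have measure at most $C\delta^2$. This proves the first estimate in (\ref{normal}).

Finally
\[
|x+\nu_x|\le|x^\top|+|h_x-1|+\big(h_x-|x^{\perp_x}|\big).
\]
The last term is bounded, so its square has mean at most $C\delta^2$ by (\ref{defect}). With (\ref{first-order}) this gives the second estimate.
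\eop

\noindent{\bf Proof of Theorem \ref{thm-stab}:}\\
For $x,y\in K$ we put $W_x:=T_x\Sigma+\R\nu_x$ and
\[
\Delta(x,y):=d(x,y)+r\,|\nu(x,y)-\nu_x|+r\,|\nu(y,x)-\nu_y| .
\]
Then $\av{\Delta^2}\le C\delta^2$ by (\ref{eps}) and (\ref{normal}). For good pairs we have $V=T_x\Sigma+\R\nu(x,y)$, $V'=T_y\Sigma+\R\nu(y,x)$ and $|V-V'|\le Cd$. For bad pairs $\Delta\ge c_0$. In both cases
\begin{equation}\label{planes}
r\,|W_x-W_y|\le C\Delta(x,y).
\end{equation}

By (\ref{normal}), $\av{r^2}=2\,\av{|x|^2}=2+O(\delta)$. As $r\le6$, the pairs with $r\ge1$ have measure at least $c_0$. By Fubini's theorem and Chebyshev's inequality we can therefore choose $x_1,x_2\in K$ with $|x_1-x_2|\ge1$ and
\begin{equation}\label{base}
\Delta(x_1,x_2)^2+\sum_{i=1}^2\Big(\mathbf E_{x_i}[\Delta^2]+\varepsilon_{x_i}^2+|x_i+\nu_{x_i}|^2\Big)\le C\delta^2 .
\end{equation}

Let $S$ be the sphere of radius $1$ in $x_1+W_{x_1}$ with center $o:=x_1+\nu_{x_1}$. It is tangent to $\Sigma$ at $x_1$, and $|o|\le C\delta$. From now on $r,a,w,j,d$ refer to the pair $(x_1,y)$. The map
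\[
Z(v):=x_1+2\sqrt{1-|v|^2}\;v+2(1-|v|^2)\,\nu_{x_1}
\]
takes values in $S$, and on $D$ it inverts the map $w$ of the sphere $S$ at $x_1$. So it carries $\sigma$ to the normalized area measure of $S$.

For $y\in K$ we put $z(y):=Z(w(y))$. Since $y=x_1+rw+ra\,\nu(x_1,y)$,
\[
y-z(y)=(r-2a)(w+a\nu_{x_1})+ra\,\big(\nu(x_1,y)-\nu_{x_1}\big).
\]
With $|r-2a|=r|1-\kappa|$ we obtain
\begin{equation}\label{position}
|y-z(y)|\le C\Delta(x_1,y).
\end{equation}

We turn to the tangent planes. Every $y\in K$ has distance at least $1/2$ from $x_1$ or from $x_2$. So (\ref{planes}) and (\ref{base}) give
\[
|W_y-W_{x_1}|\le C\big(\delta+\Delta(x_1,y)+\Delta(x_2,y)\big).
\]
As projections, $T_y\Sigma=W_y-\nu_y\otimes\nu_y$ and $T_zS=W_{x_1}-(z-o)\otimes(z-o)$. Moreover
\[
|\nu_y+(z(y)-o)|\le|y+\nu_y|+|y-z(y)|+|o| .
\]
Combining this with (\ref{normal}), (\ref{base}) and (\ref{position}), we get
\[
\int_K\Big(|y-z(y)|^2+|T_y\Sigma-T_{z(y)}S|^2\Big)\,d\mu(y)\le C\delta^2 .
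\]
Together with (\ref{K}), this is the first estimate of the theorem.

For the second estimate we apply (\ref{transfer}) at $x_1$ to $\varphi(v):=\min\{1,\dist(Z(v),\Sigma)^2\}$. Using $M_{x_1}\ge1$ and $j\le C(1+d^2)$, and then (\ref{K}), (\ref{base}) and (\ref{position}), we obtain
\[
\int_D\varphi\,d\sigma\le\int_\Sigma\varphi(w)\,j\,d\mu\le C\int_K|y-z(y)|^2d\mu+C\mu(\Sigma-K)+C\varepsilon_{x_1}^2\le C\delta^2 .
\]
The left-hand side is the mean of $\min\{1,\dist(\cdot,\Sigma)^2\}$ over $S$, and the theorem is proved.
\eop

\bigskip
\noindent{\LARGE\bf Appendix}
\appendix

\section{The radial weight}

\begin{proposition}\label{prop-ode}
Let $m\ge2$, $s\ge0$ and $0\le t\le2$. Define $\lambda$ by letting $m\lambda$ be the mean of $s|y-x|^t$ over $y\in S^m$, for a fixed $x\in S^m$. Then there is a non-increasing function $\eta\in C^0([0,2])\cap C^1((0,2))$ with $0\le\eta\le\lambda$ that satisfies (\ref{ode}). For $t=0$ or $s=0$ it is $\eta=0$.
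\end{proposition}
{\bf Proof:}\\
We use the variable $z=r^2/2-1\in[-1,1]$. Its distribution on $S^m$ has a density proportional to $\omega(z):=(1-z^2)^{m/2-1}$. The function $\psi(z):=s(2+2z)^{t/2}$ is continuous, concave, non-decreasing and non-negative, and its mean is $\bar\psi=m\lambda$. The differential equation in (\ref{ode}) becomes
\[
(1-z^2)\,\eta_z-mz\,\eta=\bar\psi-\psi .
\]
It is solved by
\begin{equation}\label{eta}
\eta(z):=(1-z^2)^{-m/2}\int_{-1}^z(\bar\psi-\psi)\,\omega=(1-z^2)^{-m/2}\int_z^1(\psi-\bar\psi)\,\omega .
\end{equation}
This vanishes if $\psi$ is constant. It extends continuously to the endpoints, with
\[
m\,\eta|_{z=-1}=\bar\psi-\psi(-1)\le m\lambda,\qquad m\,\eta|_{z=1}=\psi(1)-\bar\psi\ge0 .
\]
So it only remains to show that $\eta$ is non-increasing.

First, the function $k(z):=(1-z^2)^{-m/2}\int_{-1}^z\omega$ is non-decreasing. Indeed $(1-z^2)k'=1+mzk$. This is positive for $z\ge0$. For $z<0$ it is non-negative, because
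\[
m|z|\int_{-1}^z\omega\le\int_{-1}^zm|\zeta|\,\omega(\zeta)\,d\zeta=(1-z^2)^{m/2}.
\]

For fixed $z\in(-1,1)$, the value $\eta(z)$ in (\ref{eta}) depends linearly on $\psi$ and continuously under uniform convergence. By piecewise linear interpolation, $\psi$ is a uniform limit of functions that are a constant plus a non-negative combination of the functions $\min\{z,z_0\}$, $-1<z_0\le1$. So it suffices to consider $\psi=\min\{z,z_0\}$. Then $\bar\psi\le0$ and $\bar\psi\le z_0$, and (\ref{eta}) gives
\[
\eta(z)=\frac1m+\bar\psi\,k(z)\quad\mbox{for }z\le z_0,\qquad\eta(z)=(z_0-\bar\psi)\,k(-z)\quad\mbox{for }z\ge z_0 .
\]
Both expressions are non-increasing, and they agree at $z_0$ if $z_0<1$.
\eop

\begin{thebibliography}{KSvM}

\bibitem[BP]{BP} T. F. Banchoff, W. F. Pohl, A generalization of the isoperimetric inequality, J. Differential Geom. 6 (1971).

\bibitem[BR]{BR} S. Blatt, P. Reiter, Regularity theory for tangent-point energies: the non-degenerate sub-critical case, Adv. Calc. Var. 8 (2015).

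\bibitem[DM]{DM} C. De Lellis, S. M\"uller, Optimal rigidity estimates for nearly umbilical surfaces, J. Differential Geom. 69 (2005).

\bibitem[DvM]{DvM} A. Dohmen, H. von der Mosel, Round hyperspheres uniquely minimize most tangent-point energies, arXiv:2611.22920 (2026).

\bibitem[DD]{DD} E. D\"ohrer, A. Dohmen, A Fenchel theorem for the Gauss maps and uniqueness of minimizers of nonlocal curvature energies, arXiv:2604.02042 (2026).

\bibitem[GM]{GM} O. Gonzalez, J. H. Maddocks, Global curvature, thickness, and the ideal shapes of knots, Proc. Natl. Acad. Sci. USA 96 (1999).

\bibitem[KSvM]{KSvM} S. Kolasi\'nski, P. Strzelecki, H. von der Mosel, Characterizing $W^{2,p}$ submanifolds by $p$-integrability of global curvatures, Geom. Funct. Anal. 23 (2013).

\bibitem[LS]{LS} T. Lamm, R. M. Sch\"atzle, Optimal rigidity estimates for nearly umbilical surfaces in arbitrary codimension, Geom. Funct. Anal. 24 (2014).

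\bibitem[P]{P} W. F. Pohl, Some integral formulas for space curves and their generalization, Amer. J. Math. 90 (1968).

\bibitem[Si]{Si} L. Simon, Existence of surfaces minimizing the Willmore functional, Comm. Anal. Geom. 1 (1993).

\bibitem[SvM]{SvM} P. Strzelecki, H. von der Mosel, Tangent-point repulsive potentials for a class of non-smooth $m$-dimensional sets in $\R^n$. Part I: Smoothing and self-avoidance effects, J. Geom. Anal. 23 (2013).

\bibitem[V]{V} A. Volkmann, Free boundary problems governed by mean curvature, Dissertation, Freie Universit\"at Berlin.

\end{thebibliography}

\end{document}
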